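\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{{\large\textbf{A Classification of the Form Symmetries of}}}
\vspace{1ex}
\centerline{{\large\textbf{Quadratic Difference Equations of Arbitrary Order}}}
\vspace{4ex}

\begin{quote}
\noindent{\small\textbf{Abstract.} A difference equation
\[
E(x_n,x_{n+1},\ldots,x_{n+k})=c_n
\]
splits into two equations of lower order when $E$ can be expressed through the shifts of a new variable $t_n=h(x_n,\ldots,x_{n+d})$, called a form symmetry. We find all such $h$ when $E$ is a quadratic polynomial with constant coefficients, for all $k$ and $d$. No shape is prescribed for $h$: it may be any $C^1$ function, or any rational function over a field of characteristic zero. Up to a change of the variable $t$, either $h$ is linear, or $h$ is quadratic and the reduced equation is linear, or $h$ is a product of powers of the shifts of one affine function. All three families are computed from greatest common divisors of polynomials in one variable. We also give a criterion that determines the local form symmetries of smooth non-autonomous equations from their linearizations.}
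\end{quote}

\section{Introduction}

Let $k\geq2$ and consider the non-recursive difference equation
\begin{equation}
E_n(x_n,x_{n+1},\ldots,x_{n+k})=c_n.\label{eq}
\end{equation}
Suppose that $k=d+m$ with $d,m\geq1$, and that there are functions $h_n(x_n,\ldots,x_{n+d})$ and $\phi_n$ such that, identically in the variables,
\begin{equation}
E_n=\phi_n(h_n,h_{n+1},\ldots,h_{n+m}).\label{fs}
\end{equation}
Following Sedaghat \cite{S10}, we call $\{h_n\}$ an order-reducing \textit{form symmetry}, and we say that it has order $d$. It turns (\ref{eq}) into a factor equation and a cofactor equation,
\[
\phi_n(t_n,\ldots,t_{n+m})=c_n,\qquad h_n(x_n,\ldots,x_{n+d})=t_n.
\]
We use forward rather than backward shifts, and let $n$ range over $\mathbb{Z}$.

The semi-invertible map criterion of \cite{S10} tests whether a \textit{given} separable function of order $d=1$ is a form symmetry. It is applied there to find the \textit{linear} form symmetries of quadratic equations of order $k=2$. The theory is developed in the book \cite{book}, and common roots of polynomials are used in \cite{S17} to find linear form symmetries of a class of higher order recurrences. In computer algebra, Zhang and Gao \cite{ZG} gave an algorithm for (\ref{fs}) when $h$ and $\phi$ are both polynomials. In each case the substitution is sought within a class chosen in advance, so a negative answer does not show that the equation is irreducible.

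In this paper we remove that restriction. Our main result, Theorem \ref{main}, lists all time-independent $C^1$, holomorphic and rational form symmetries of a quadratic equation of any order with constant coefficients and arbitrary free term $c_n$. Linear, quadratic and multiplicative substitutions are all familiar from \cite{S10,book}, and the case where $h$ and $\phi$ are polynomials is a matter of counting degrees. What is new, to our knowledge, is that \textit{there are no other form symmetries}, with an explicit description of those that occur. Before that we prove a more elementary criterion, Theorem \ref{crit}, which allows variable coefficients and constructs its own candidates for $h_n$. Reduction of order by invariants of vector fields, which underlies both proofs, is a classical idea; for difference equations see Maeda \cite{M} and Levi and Rodr\'{\i}guez \cite{LR}.

As in the definition in \cite{S10}, (\ref{fs}) is an identity. Reductions that work only for a special right hand side, such as dividing a homogeneous equation $E=0$ by $x_n^2$, are not considered.

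\section{Factorizations of smooth non-recursive equations}

We start with an example which shows that polynomial factorizations do not suffice, even for quadratic equations.

\begin{example}\label{ex1}
Let $a\neq0$. The substitution $t_n=x_nx_{n+1}$ transforms
\[
x_nx_{n+3}+ax_nx_{n+1}=c_n\qquad\text{into}\qquad\frac{t_nt_{n+2}}{t_{n+1}}+at_n=c_n,
\]
whose left hand side is not a polynomial. It will follow from Theorem \ref{main} that this substitution is the only form symmetry of the equation, up to a change of $t$.
\end{example}

\subsection{Form symmetries and their linearizations}

Write $\partial_j=\partial/\partial x_j$. In this section we fix a real sequence $\bar x$, not necessarily a solution, and all functions are smooth germs at $\bar x$. We assume that $\partial_nE_n$ and $\partial_{n+k}E_n$ are nonzero at $\bar x$ for all $n$. The linearized equation is
\begin{equation}
\sum_{j=n}^{n+k}\partial_jE_n(\bar x)\,w_j=0.\label{lin}
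\end{equation}
Call a $d$-dimensional space $W$ of solutions of (\ref{lin}) \textit{admissible} if no nonzero member of it vanishes at $d$ consecutive indices.

If (\ref{fs}) holds, then $\partial_sh_s$ and $\partial_{s+d}h_s$ are nonzero at $\bar x$ by the chain rule. The sequences annihilated by all $dh_s(\bar x)$ therefore form an admissible space, which we call the \textit{linearization} of the form symmetry.

Conversely, let $W$ be admissible with basis $w^1,\ldots,w^d$, and fix $s$. Put $\zeta^l_j=w^l_j$ for $j<s$, and define $\zeta^l_s,\ldots,\zeta^l_{s+d}$ successively by
\begin{equation}
\sum_{i=j-k}^{j}(\partial_iE_{j-k})\,\zeta^l_i=0,\qquad j=s,\ldots,s+d,\label{zeta}
\end{equation}
with $x_i$ replaced by $\bar x_i$ for all $i<s$. These are functions of $x_s,\ldots,x_{s+d}$. Define the one-form
\begin{equation}
\omega_s=\det\begin{pmatrix}dx_s&\cdots&dx_{s+d}\\ \zeta^1_s&\cdots&\zeta^1_{s+d}\\ \vdots&&\vdots\\ \zeta^d_s&\cdots&\zeta^d_{s+d}\end{pmatrix}.\label{det}
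\end{equation}
At $\bar x$ we have $\zeta^l_j=w^l_j$. Hence the first and last coefficients of $\omega_s(\bar x)$ are nonzero, and the common kernel of the forms $\omega_s(\bar x)$ is $W$.

\subsection{Linearization criterion}

\begin{theorem}\label{crit}
(Linearization criterion) An admissible space $W$ is the linearization of a form symmetry if and only if, for all $n$,
\begin{equation}
\omega_n\wedge d\omega_n=0,\qquad dE_n\wedge\omega_n\wedge\cdots\wedge\omega_{n+m}=0.\label{test}
\end{equation}
In this case $dh_n$ is a multiple of $\omega_n$, so $W$ determines each $h_n$ up to composition with an invertible function of one variable.
\end{theorem}

\begin{proof}
Let $\{h_n\}$ be a form symmetry with linearization $W$. Fix $s$ and take $x$ near $\bar x$ with $x_i=\bar x_i$ for $i<s$. The sequence $(w^l_j)_{j<s}$ is annihilated by $dh_r(x)$ for $r+d<s$. Extend it up to the index $s+d$ so that it is annihilated by $dh_r(x)$ for all $r\leq s$. By (\ref{fs}) the extension is annihilated by $dE_n(x)$ whenever $n+k\leq s+d$. It therefore satisfies (\ref{zeta}) and equals $\zeta^l$. So $dh_s$ annihilates the last $d$ rows of (\ref{det}) and is a nonzero multiple of $\omega_s$. This gives (\ref{test}) and the uniqueness.

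Conversely, assume (\ref{test}). By the Frobenius theorem, $\omega_n$ is a nonzero multiple of some $dh_n(x_n,\ldots,x_{n+d})$. The functions $h_n,\ldots,h_{n+m},x_{n+m+1},\ldots,x_{n+k}$ are local coordinates, since their Jacobian matrix is triangular with nonzero diagonal. The second condition in (\ref{test}) says that $E_n$ does not depend on the last $d$ of them.
\end{proof}

When $d=1$ the first condition in (\ref{test}) is automatic, and one identity for each $n$ decides the matter.

\begin{corollary}\label{count}
If $E_n=E(x_n,\ldots,x_{n+k})$ and $\bar x$ is constant, then there are at most $\binom kd$ time-independent form symmetries of order $d$ at $\bar x$, up to a change of $t$. The bound is attained by quadratic equations.
\end{corollary}

\begin{proof}
The linearization of such a form symmetry is the solution space of a recurrence with constant coefficients, whose characteristic polynomial is a divisor of degree $d$ of $\sum_j\partial_jE(\bar x)z^j$. There are at most $\binom kd$ monic divisors of this degree. If $\chi=\sum\chi_jz^j$ has degree $k$ and distinct nonzero real roots, then for $E=\sum\chi_jx_j^2$ and $\bar x=1$ each divisor $\sum\alpha_jz^j$ of degree $d$ gives the form symmetry $\sum\alpha_jx_j^2$.
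\end{proof}

\section{Quadratic difference equations}

From now on $F$ is a field of characteristic zero and
\[
E=\sum_{0\leq i\leq j\leq k}a_{ij}x_ix_j+\sum_{j=0}^kb_jx_j+\text{const}
\]
is a polynomial over $F$ of degree exactly two that depends on both $x_0$ and $x_k$. The shift $\sigma$ acts on functions and differential forms by $\sigma x_n=x_{n+1}$. We write $E_n=\sigma^nE$, $h_n=\sigma^nh$ and so on. The shift of sequences is $(Sv)_n=v_{n+1}$. Always $1\leq d\leq k-1$ and $m=k-d$.

\begin{definition}
A \textbf{rational form symmetry} of order $d$ is a function $h\in F(x_0,\ldots,x_d)$ such that $E=\phi(h_0,\ldots,h_m)$ for some rational $\phi$ over $F$.

Let $F=\mathbb{R}$ and let $J$ be an open interval. A \textbf{regular form symmetry} of order $d$ is a $C^1$ function $h$ on an open dense subset of $J^{d+1}$ such that $dE$ is a linear combination of $dh_0,\ldots,dh_m$ at each point of an open dense subset of $J^{k+1}$. For $F=\mathbb{C}$ we take $J$ to be a domain and $h$ holomorphic.
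\end{definition}

The second condition holds whenever $E=\phi(h_0,\ldots,h_m)$ with $\phi$ differentiable, even if only locally. The interval may be arbitrarily small, and no assumption is made about the gradient of $E$ at constant sequences.

\subsection{Three families of form symmetries}

From the linear terms, the rows of the Hessian and the diagonals of $(a_{ij})$, form the polynomials
\[
b(z)=\sum_jb_jz^j,\qquad P_i(z)=\sum_j(\partial_i\partial_jE)z^j,\qquad\Pi_r(z)=\sum_ia_{i,i+r}z^i,
\]
and put
\[
P=\gcd(b,P_0,\ldots,P_k),\qquad\Pi=\gcd(b,\Pi_0,\ldots,\Pi_k).
\]
Neither vanishes at $z=0$, because $E$ depends on $x_0$.

\begin{lemma}\label{gcd}
Let $A,B\in F[z]$ have nonzero constant terms and degree at most $k$.

(a) The following are equivalent: $A$ divides $P$; $E$ is a polynomial in $u_i=A(\sigma)x_i$, $0\leq i\leq k-\deg A$; and $\sum\varepsilon_j\partial_jE=0$ for all $\varepsilon\in F^{\mathbb{Z}}$ with $A(S)\varepsilon=0$.

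(b) $B$ divides $\Pi$ if and only if $E=B(\sigma)h+\mathrm{const}$ for a polynomial $h$.
\end{lemma}

\begin{proof}
(a) The vectors $(\varepsilon_0,\ldots,\varepsilon_k)$ form the common kernel of the linear forms $u_i$, so the last two statements are equivalent. The last one says that $(b_j)$ and the rows of the Hessian annihilate this kernel. A vector does so exactly when its generating polynomial is a combination of the $z^iA(z)$.

(b) The polynomials without constant term form a free $F[\sigma,\sigma^{-1}]$-module, with basis the monomials whose lowest index is $0$. The assertion follows from $E-E(0)=b(\sigma)x_0+\sum_r\Pi_r(\sigma)(x_0x_r)$.
\end{proof}

\begin{definition}\label{std}
The \textbf{standard forms} of order $d$ over $F$ are the following one-forms $\theta$.
\begin{itemize}
\item[(L)] \textbf{Linear.} $\theta=dh$, where $h=A(\sigma)x_0$ and $A$ is a monic divisor of $P$ of degree $d$.
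\item[(Q)] \textbf{Quadratic.} $\theta=dh$, where $h$ is the polynomial with $h(0)=0$ and $E=B(\sigma)h+\mathrm{const}$, and $B$ is a divisor of $\Pi$ of degree $m$ with $B(0)=1$.
\item[(M)] \textbf{Multiplicative.} $\theta=\sum_iq_i\,dY_i/Y_i$. Here $Y_i=A(\sigma)x_i+c$ for a monic divisor $A$ of $P$ and a constant $c\in F$ such that
\begin{equation}
E=\sum_{0\leq i<j\leq k-\deg A}e_{ij}Y_iY_j+\mathrm{const},\label{mult}
\end{equation}
the polynomial $q=\sum q_iz^i\in F[z]$ is monic and nonconstant and divides $1+z^{j-i}$ whenever $e_{ij}\neq0$, and $d=\deg A+\deg q$.
\end{itemize}
\end{definition}

In case (M) the substitution is $h=\prod Y_i^{q_i}$, or its logarithm. We can now state the main result.

\begin{theorem}\label{main}
(Classification of form symmetries)

(a) Let $F=\mathbb{R}$ or $\mathbb{C}$. For every regular form symmetry $h$ of $E$ there is a standard form $\theta$ over $F$, of the same order, such that $dh\wedge\theta=0$. Conversely, every standard form is the differential of a regular form symmetry.

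(b) Let $F$ be any field of characteristic zero. For every rational form symmetry $h$ of $E$ there is a standard form $\theta$ over $F$, of the same order, such that $dh\wedge\theta=0$, and $q\in\mathbb{Z}[z]$ in case (M). Conversely, the functions $h$ in (L) and (Q), and $\prod Y_i^{q_i}$ in (M) with $q\in\mathbb{Z}[z]$, are rational form symmetries.
\end{theorem}

The relation $dh\wedge\theta=0$ says that, near a generic point, $h$ is a function of the standard substitution. The proof takes up the next two subsections.

\subsection{Passage to an algebraic problem}

Let $K=F(x_n:n\in\mathbb{Z})$. A \textit{reducing form} of order $d$ is a one-form $\omega=\sum_{j=0}^dr_jdx_j$ with $r_j\in F(x_0,\ldots,x_d)$ and $r_0r_d\neq0$, such that
\[
\omega\wedge d\omega=0,\qquad dE\in K\omega_0+\cdots+K\omega_m\qquad(\omega_s=\sigma^s\omega).
\]
The differential of a rational form symmetry is a reducing form. The construction of Section 2 shows that regular form symmetries lead to reducing forms too.

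\begin{lemma}\label{rat}
If $h$ is a regular form symmetry, then $dh$ is a multiple of one reducing form on an open dense subset of $J^{d+1}$.
\end{lemma}

\begin{proof}
Where $\partial_0E\,\partial_kE\neq0$, the relation $dE\in\mathrm{span}(dh_0,\ldots,dh_m)$ forces $\partial_0h_0\neq0$ and $\partial_kh_m\neq0$. Hence there is an open dense set of points $(x_{-k},\ldots,x_d)\in J^{k+d+1}$ at which the following hold. For $-k\leq s\leq0$, the function $h_s$ is defined and $\partial_sh_s\,\partial_{s+d}h_s\neq0$. For $-k\leq n\leq d-k$, we have $\partial_{n+k}E_n\neq0$ and $dE_n\in\mathrm{span}(dh_n,\ldots,dh_{n+m})$. By Baire's theorem we can fix $\bar x=(\bar x_{-k},\ldots,\bar x_{-1})$ so that the section $\Omega\subset J^{d+1}$ of this set over $\bar x$ is dense.

Choose a basis $w^1,\ldots,w^d$ of the vectors $(w_{-k},\ldots,w_{-1})$ annihilated by $dh_s(\bar x)$ for $-k\leq s\leq-d-1$. At a point of $\Omega$, extend each $w^l$ up to the index $d$ so that it is annihilated by $dh_s$ for $-k\leq s\leq0$. The parts of these extensions with indices $0,\ldots,d$ form a basis of $\ker dh$. The extensions also satisfy (\ref{zeta}) with $s=0$, so their entries are rational functions of $x_0,\ldots,x_d$. Thus (\ref{det}) gives a rational form $\omega$ that is a nonzero multiple of $dh$ throughout $\Omega$.

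It follows that $r_0r_d\neq0$, and that $dE\wedge\omega_0\wedge\cdots\wedge\omega_m$ vanishes on an open set, hence identically. Finally, the level set of $h$ through a point of $\Omega$ is locally a graph $x_d=g$ with $\partial_jg=-r_j/r_d$, so it is smooth. Both $\omega$ and $d\omega$ restrict to zero on it, which gives $\omega\wedge d\omega=0$.
\end{proof}

We identify a sequence $v\in K^{\mathbb{Z}}$ with the derivation $\sum v_n\partial_n$ of $K$, and put $\tau v=\sigma v\sigma^{-1}$, that is, $(\tau v)_n=\sigma(v_{n-1})$.

\begin{lemma}\label{const}
Let $T\subset K^{\mathbb{Z}}$ be a $K$-subspace with $\tau T=T$, and suppose that $C(S)T=0$ for some nonzero $C\in F[z]$. Then $T=\ker A(S)$ for a monic divisor $A\in F[z]$ of $C$ with $A(0)\neq0$.
\end{lemma}

\begin{proof}
We may assume that $C(0)\neq0$. Initial values identify $\ker C(S)$ with $K^{\deg C}$. Then $S$ acts by an invertible matrix over $F$, and $\tau=S^{-1}\sigma$ with $\sigma$ acting on entries.

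Let $K_0$ be the field generated over $F$ by the entries of the reduced echelon basis of $T$. It is the smallest extension of $F$ over which $T$ has a basis. Since $\sigma T=ST$, we have $\sigma K_0=K_0$. As $K_0$ involves only finitely many variables, $K_0=F$. So $T$ is spanned by an $S$-invariant subspace of the solutions of $C(S)v=0$ in $F^{\mathbb{Z}}$. These solutions form a cyclic module $F[z]/(C)$, whose submodules are the kernels of the divisors of $C$.
\end{proof}

Fix a reducing form $\omega$, scaled so that $r_0=1$, and define
\[
V=\{v\in K^{\mathbb{Z}}:\omega_s(v)=0\text{ for all }s\},\qquad I=\{f\in K:v(f)=0\text{ for all }v\in V\}.
\]
The space $V$ is $\tau$-invariant and has dimension $d$, any $d$ consecutive entries being free. It is closed under brackets, because $d\omega_s$ is the exterior product of a one-form with $\omega_s$. The set $I$ is a $\sigma$-invariant subfield containing all $E_n$. It is algebraically closed in $K$, since the characteristic is zero. By subtracting multiples of $\omega_i,\omega_{i+1},\ldots$ in turn, we see that:
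\begin{quote}
$(\ast)$ A combination of $dx_i,\ldots,dx_j$ that annihilates $V$ is a combination of the $\omega_s$ with $i\leq s\leq j-d$. In particular it is zero if $j-i<d$.
\end{quote}
The two extreme partial derivatives of $E$ play a central role. We write
\[
y_j=\partial_jE_j,\qquad y_j^*=\partial_jE_{j-k},\qquad\eta_s=y_s\omega_s.
\]
Both $y_j$ and $y^*_j$ are nonzero affine functions.

\begin{lemma}\label{inv}
(a) The Lie derivative $\mathcal{L}_v\eta_s=i_vd\eta_s$ is zero for all $v\in V$.

(b) $dE_n=\sum_{s=n}^{n+m}M_{n,s}\eta_s$ with $M_{n,s}\in I$, $M_{n,n}=1$ and $M_{n,n+m}\neq0$.

(c) The coefficient of $dx_j$ in $\eta_{j-d}$ lies in $Iy_j^*$. If $f\in I$ is independent of $x_i$ for all $i>j$, then $\partial_jf\in Iy^*_j$.
\end{lemma}

\begin{proof}
The expansion in (b) exists with coefficients in $K$. Comparing the coefficients of $dx_n$ and $dx_{n+k}$ gives $M_{n,n}=1$ and $M_{n,n+m}\neq0$. For $v\in V$, integrability gives $\mathcal{L}_v\eta_s=\chi_s\eta_s$ with $\chi_s\in K$. Since $\mathcal{L}_vdE_n=0$ and the $\eta_s$ are linearly independent,
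\[
v(M_{n,s})+\chi_sM_{n,s}=0.
\]
The case $s=n$ gives $\chi_n=0$ for all $n$. This proves (a), and then (b).

By (b), the coefficient of $dx_j$ in $\eta_{j-d}$ is $y_j^*/M_{j-k,j-d}$. For $f$ as in (c), statement $(\ast)$ gives $df=\sum_{s\leq j-d}f_s\eta_s$. Applying $\mathcal{L}_v$ shows that $f_s\in I$, and (c) follows.
\end{proof}

\subsection{Classification of reducing forms}

In this subsection $F$ is algebraically closed, until the final proof. Let
\[
\rho=\max\{j-i:a_{ij}\neq0\},
\]
and let $\mathcal{X}\subset K$ be the vector space over $I$ spanned by $1$ and all the $x_n$. The next lemma contains the main use of the hypothesis that $E$ is quadratic.

\begin{lemma}\label{dich}
Either $\omega$ is a multiple of a standard form of type (Q), or
\begin{equation}
\dim_I\mathcal{X}<\infty\qquad\text{and}\qquad y_jy^*_{j+\rho}\in I\ \text{ for all }j.\label{key}
\end{equation}
\end{lemma}

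\begin{proof}
Let $U$ be the space of $w\in K^{\mathbb{Z}}$ with $\sum_{n=s-m}^sw_nM_{n,s}=0$ for all $s$. It is $\tau$-invariant, has dimension $m$, and has a basis in $I^{\mathbb{Z}}$. By Lemma \ref{inv}(b), every $w\in U$ satisfies
\begin{equation}
\sum_{n=j-k}^{j}w_n\,\partial_jE_n=0\qquad\text{for all }j.\label{adj}
\end{equation}
Put
\[
\gamma_j(w)=\sum_nw_n\,\partial_j\partial_{j+\rho}E_n=\sum_i(\partial_i\partial_{i+\rho}E)\,w_{j-i}.
\]
The coefficients in the last sum are constants, not all zero. Since $\gamma_{j+1}(\tau w)=\sigma\gamma_j(w)$, the functional $\gamma_j$ vanishes on $U$ either for all $j$ or for none.

Suppose that it vanishes for all $j$. By Lemma \ref{const}, $U$ is the solution space of a recurrence of order $m$ with constant coefficients. A monic recurrence is determined by its solutions, so $M_{n,n+i}=B_i\in F$. Thus $dE=B(\sigma)\eta_0$, where $B=\sum B_iz^i$ has degree $m$ and $B(0)=1$.

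It follows that $B(\sigma)d\eta_0=0$. Hence $d\eta_0=0$, since otherwise the terms of $d\eta_0$ containing the differential of lowest index could not cancel. Write $\eta_0=\sum R_jdx_j$. The equations $\partial_jE=\sum_iB_i\sigma^iR_{j-i}$ show by induction that every $R_j$ is affine. So $\eta_0=dh$ for a polynomial $h$ with $h(0)=0$, and $E=B(\sigma)h+\mathrm{const}$. By Lemma \ref{gcd}(b), this is type (Q).

Now suppose that no $\gamma_j$ vanishes on $U$. Take a basis of $U$ in $I^{\mathbb{Z}}$. Choose $N\geq0$ so that the entries $w_{-k},\ldots,w_{-1}$ of its members are independent of $x_i$ for $i>N$. The function $\partial_jE_n$ involves only variables $x_i$ with $|i-j|\leq\rho$, and the coefficient of $w_j$ in (\ref{adj}) is $y_j\neq0$. By induction, for $j\geq0$ the entry $w_j$ of each basis vector is independent of $x_i$ for $i>\max(N,j+\rho)$.

Fix $j>N$ and a basis vector $w$ with $\gamma_j(w)\neq0$. Among the entries of $w$ in (\ref{adj}), only $w_j$ can depend on $x_{j+\rho}$. Differentiating (\ref{adj}) with respect to this variable gives
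\[
y_j\,\partial_{j+\rho}w_j=-\gamma_j(w)\in I\setminus\{0\}.
\]
By Lemma \ref{inv}(c), $\partial_{j+\rho}w_j\in Iy^*_{j+\rho}$. Hence $y_jy^*_{j+\rho}\in I$, and shifting gives this for all $j$.

Finally, (\ref{adj}) is a linear relation over $I$ among $1$ and finitely many $x_i$. It is nontrivial, because the coefficient of $x_{j+\rho}$ is $\gamma_j(w)$. Its shifts express every $x_n$ in terms of $1$ and a fixed finite set of variables, so $\dim_I\mathcal{X}<\infty$.
\end{proof}

We shall use the following observation. If $V=\ker A(S)$ with $A\in F[z]$ monic and $A(0)\neq0$, then $\omega$ is a multiple of $d(A(\sigma)x_0)$, and $A$ divides $P$ by Lemma \ref{gcd}(a). So $\omega$ is of type (L).

\begin{lemma}\label{torus}
If (\ref{key}) holds and $y_0$ is not constant, then $\omega$ is a multiple of a standard form of type (L) or (M).
\end{lemma}

\begin{proof}
We first show that $y_p/y_0\in I$ for some $p\geq1$, by the divisor argument familiar from the unit theorem for finitely generated domains \cite{Sam}. By (\ref{key}), both $y_n$ and $1/y_n$ lie in $\mathcal{X}$, and $K$ is finitely generated over $I$. Take a normal projective variety over $I$ with function field $K$. As $\mathcal{X}$ has finite dimension, one effective divisor $\mathfrak{D}$ bounds the poles of all its members. So
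\[
-\mathfrak{D}\leq\mathrm{div}(y_n)\leq\mathfrak{D}\qquad\text{for all }n.
\]
Only finitely many divisors satisfy these bounds, so two of the $y_n$ have the same divisor. Their quotient is regular on the whole variety, hence algebraic over $I$, hence in $I$. A shift gives the claim.

After a shift and multiplication by a constant, $y_n$ becomes $g_n=C(\sigma)x_n+c'$ with $C$ monic and $C(0)\neq0$. Define a $K$-linear map $\Lambda:V\rightarrow K^{\mathbb{Z}}$ by
\[
(\Lambda v)_n=v(g_n)/g_n=(C(S)v)_n/g_n.
\]
It commutes with $\tau$. Its values have period $p$, since $g_{n+p}/g_n\in I$. By Lemma \ref{const},
\[
\ker\Lambda=\ker A(S),\qquad\Lambda V=\ker q(S),
\]
with monic $A,q\in F[z]$ such that $C=DA$ for a polynomial $D$, and $q$ divides $z^p-1$. Counting dimensions gives $d=\deg A+\deg q$. If $q=1$, we have type (L). So assume that $\deg q\geq1$, and put $u_n=A(\sigma)x_n$.

For each root $\lambda$ of $q$, choose $v^\lambda\in V$ with $v^\lambda(g_n)=\lambda^ng_n$ for all $n$. The values $v^\lambda(u_n)$ do not depend on the choice, and $\lambda\tau v^\lambda$ is another valid choice. Therefore $v^\lambda(u_n)=\lambda^n\sigma^nf$, where $f=v^\lambda(u_0)$. Applying $v^\lambda$ to $g_0=D(\sigma)u_0+c'$ gives
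\[
D(\lambda\sigma)f=C(\sigma)x_0+c'.
\]
Apply $\partial_j$ to this equation. Since $D(0)\neq0$, and $\partial_jf=0$ for all sufficiently negative $j$, induction on $j$ shows that every $\partial_jf$ is constant. So $f=A_\lambda(\sigma)x_0+c_\lambda$ for a Laurent polynomial $A_\lambda$ with
\[
D(\lambda z)A_\lambda(z)=D(z)A(z).
\]
In particular, $A_\lambda$ is a polynomial with the same degree and constant term as $A$.

The space $V$ is spanned by the $v^\lambda$ and the sequences $\varepsilon\in F^{\mathbb{Z}}$ with $A(S)\varepsilon=0$. Each of these derivations multiplies each $g_n$ by a constant. So the bracket of any two of them lies in $\ker\Lambda$, and therefore annihilates every $u_n$. This gives first
\[
0=[\varepsilon,v^\lambda](u_n)=\lambda^n(A_\lambda(S)\varepsilon)_n.
\]
Thus $A$ divides $A_\lambda$, and so $A_\lambda=A$. Now $v^\lambda(u_n)=\lambda^n(u_n+c_\lambda)$, and for two roots $\lambda,\mu$ of $q$,
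\[
0=[v^\lambda,v^\mu](u_n)=(\lambda\mu)^n(c_\lambda-c_\mu).
\]
All the $c_\lambda$ therefore have a common value $c$. With $Y_n=u_n+c$ we obtain
\[
\varepsilon(Y_n)=0,\qquad v^\lambda(Y_n)=\lambda^nY_n.
\]
The form $\sum q_i\,dY_i/Y_i$ annihilates $V$, so it is a multiple of $\omega$ by $(\ast)$.

Since each $\varepsilon$ annihilates $E$, Lemma \ref{gcd}(a) shows that $A$ divides $P$ and that $E$ is a quadratic polynomial in $Y_0,\ldots,Y_{k-\deg A}$. The derivation $v^\lambda$ multiplies $Y_i$ by $\lambda^i$ and $Y_iY_j$ by $\lambda^i+\lambda^j$, and it annihilates $E$. So apart from a constant, $E$ contains only products $Y_iY_j$ with $\lambda^{j-i}=-1$ for every root $\lambda$ of $q$. These roots are simple, and we have type (M).
\end{proof}

\begin{lemma}\label{poly}
If (\ref{key}) holds and $y_0$ is constant, then $\omega$ is a multiple of a standard form of type (L) or (Q).
\end{lemma}

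\begin{proof}
By (\ref{key}), $y_n^*\in I$. If $y_n^*$ is not constant, then $v(y_n^*)=0$ is a nontrivial recurrence with constant coefficients for $v\in V$, and Lemma \ref{const} gives type (L). So assume that $y^*_n$ is constant.

Write $\eta_0=\sum_{j=0}^dR_jdx_j$. Here $R_j\in F(x_0,\ldots,x_d)$, and $R_0=y_0$ is constant. As $v$ ranges over $V$, the vectors $(v_0,\ldots,v_d)$ fill a hyperplane of $K^{d+1}$. By Lemma \ref{inv}(a), this hyperplane lies in the kernel of $d\eta_0$. An alternating form has even rank, so $d\eta_0=0$. In particular $\partial_0R_d=\partial_dR_0=0$. Since $R_d\in I$ by Lemma \ref{inv}(c), statement $(\ast)$ shows that $R_d$ is constant.

Next we show that all the $R_j$ are polynomials. Take the basis $v^1,\ldots,v^d$ of $V$ whose entries with indices $0,\ldots,d-1$ form the identity matrix. The entries with indices $0,\ldots,k-1$ lie in $K_1=F(x_0,\ldots,x_{k-1})$. The recurrence $v(E_n)=0$ has polynomial coefficients and constant leading coefficient $y^*_{n+k}$. So all entries with nonnegative indices lie in the ring $\mathcal{R}=K_1[x_k,x_{k+1},\ldots]$.

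The Casoratians $\Delta_s=\det(v^l_{s+i})_{1\leq l\leq d,\,0\leq i<d}$ satisfy $\Delta_0=1$ and $\Delta_{s+1}=(-1)^d(R_0/R_d)\Delta_s$, so they are nonzero constants. Cramer's rule, applied to the equations $\eta_k(v^l)=0$, gives $\sigma^kR_j\in\mathcal{R}$. But $\sigma^kR_j$ involves only $x_k,\ldots,x_{k+d}$, so it is a polynomial.

Thus $\eta_0=dh$ for a polynomial $h=R_0x_0+\tilde h(x_1,\ldots,x_d)$. Consequently
\[
F[x_0,\ldots,x_k]=F[h_0,\ldots,h_m,x_{m+1},\ldots,x_k].
\]
As $dE$ is a combination of $dh_0,\ldots,dh_m$, we get $E=\phi(h_0,\ldots,h_m)$ with $\phi$ a polynomial. The homogeneous parts of highest degree of $h_0,\ldots,h_m$ are algebraically independent, since each involves a variable absent from the preceding ones. Therefore $\deg\phi\cdot\deg h=2$. By Lemma \ref{gcd}, the case $\deg h=1$ is type (L) and the case $\deg\phi=1$ is type (Q).
\end{proof}

\medskip

\begin{proof}[Proof of Theorem \ref{main}]
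Let $h$ be a regular or rational form symmetry. By Lemma \ref{rat}, or directly in the rational case, $dh$ is proportional to a reducing form $\omega$ over $F$. By Lemmas \ref{dich}--\ref{poly}, $\omega$ is a multiple of a standard form $\theta$ over the algebraic closure $\bar F$.

Within each type, the data of $\theta$ are determined by $\omega$. For (L) this is clear. For (Q), the condition $B(0)=1$ gives $\partial_0h=\partial_0E$, which fixes the multiple of $\omega$, then $h$, and then $B$. For (M), the functions $1/Y_i$ are linearly independent over $\bar F$. So the sequences in $\bar F^{\mathbb{Z}}$ that belong to $V$ are exactly those in $\ker A(S)$, which determines $A$. The ratios of the coefficients of the $dY_i$ in $\theta$ then determine $c$ and $q$. The data are therefore fixed by $\mathrm{Gal}(\bar F/F)$, and so are defined over $F$.

Suppose that $h$ is rational and $\theta$ is of type (M). Then $h=f/g$ for coprime polynomials $f,g$ in $Y_0,\ldots,Y_{\deg q}$. It is annihilated by $\delta=\sum\alpha_iY_i\,\partial/\partial Y_i$ for every constant vector $\alpha$ with $\sum\alpha_iq_i=0$. From $g\,\delta f=f\,\delta g$, coprimality and degrees, we get $\delta f=\kappa f$ and $\delta g=\kappa g$ with $\kappa\in F$. As $h$ is not constant, two distinct exponent vectors occur among the monomials of $f$ and $g$. Their difference is orthogonal to every such $\alpha$, so it is proportional to $(q_i)$. Hence the monic polynomial $q$ has rational coefficients. Since it divides some $1+z^{j-i}$, its coefficients are integers.

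For the converse statements, types (L) and (Q) are covered by Lemma \ref{gcd}. In type (M), whenever $e_{ij}\neq0$ write $z^i+z^j=q(z)\sum_sG_sz^s$. The sum runs over $0\leq s\leq j-\deg q\leq m$, and
\[
\frac{d(Y_iY_j)}{Y_iY_j}=\sum_sG_s\,\sigma^s\theta.
\]
By (\ref{mult}), $\sum q_i\log|Y_i|$ is a regular form symmetry over $\mathbb{R}$. Over $\mathbb{C}$ one uses a branch of the logarithm on a slit plane. If $q\in\mathbb{Z}[z]$, then the $G_s$ are integers and $Y_iY_j=\prod_sh_s^{G_s}$ for $h=\prod Y_i^{q_i}$, so $h$ is a rational form symmetry.
\end{proof}

\subsection{Factorization of quadratic equations}

Theorem \ref{main} gives a test for reducibility that requires no candidate substitution. For $k=2$, its first condition is the criterion of \cite{S10} for linear form symmetries with constant coefficients.

\begin{corollary}\label{testq}
Over $\mathbb{C}$, the polynomial $E$ has a regular form symmetry if and only if at least one of the following holds:
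\begin{itemize}
\item[(i)] $P$ is not constant;
\item[(ii)] $\Pi$ is not constant;
\item[(iii)] there are $\nu\geq0$ and $c\in\mathbb{C}$ such that $j-i$ is an odd multiple of $2^\nu$ whenever $a_{ij}\neq0$, and $b_j=cP_j(1)$ for all $j$.
\end{itemize}
In these cases $E$ has a rational form symmetry as well, except when $k$ is a power of $2$ and $E=a(x_0+c)(x_k+c)+\mathrm{const}$.
\end{corollary}

\begin{proof}
A linear factor of $P$ or $\Pi$ gives type (L) or (Q), and these are rational. If $P$ and $\Pi$ are constant, only type (M) with $A=1$ can occur. The equations $b_j=cP_j(1)$ say that $E=\sum a_{ij}(x_i+c)(x_j+c)+\mathrm{const}$. The polynomials $1+z^{j-i}$ with $a_{ij}\neq0$ have a common root exactly when all the differences $j-i$ are odd multiples of the same $2^\nu$. A common root gives $q$ of degree one. This proves the first statement.

Under (iii), if $2^\nu<k$ then $q=1+z^{2^\nu}$ gives a rational form symmetry. If $2^\nu=k$ then $E$ has the exceptional shape. In that case $P=\Pi=1$ and $1+z^k$ is irreducible over $\mathbb{Q}$, so there is no rational form symmetry.
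\end{proof}

\medskip

In Example \ref{ex1} we have $P=\Pi=1$, $c=0$ and $\gcd(1+z,1+z^3)=1+z$, which proves the uniqueness claimed there. Here are three further applications.

\begin{example}
It is shown in \cite{S10} that, for $b\neq0$, the equation $x_{n+2}^2+ax_{n+1}^2+bx_n^2=c_n$ has no linear form symmetry but factors after the substitution of $x_n^2$. Here $P=1$ and $\Pi=z^2+az+b$, and the squares exclude type (M). So the functions $x_{n+1}^2-\lambda x_n^2$ with $\Pi(\lambda)=0$ are its only form symmetries, up to a change of $t$.
\end{example}

\begin{example}
The equation $x_nx_{n+4}=c_n$ has no rational form symmetry. For positive $x_n$, the real factors of $1+z^4$ give the two factorizations
\[
t_n=x_nx_{n+1}^{\pm\sqrt2}x_{n+2},\qquad t_nt_{n+1}^{\mp\sqrt2}t_{n+2}=c_n,
\]
and there are no other real ones.
\end{example}

\begin{example}
For $(x_n-x_{n+2})(x_{n+1}-x_{n+3})=c_n$ we have $P=z^2-1$ and $\Pi=1$. There are three linear form symmetries, given by $A=z-1$, $z+1$ and $z^2-1$. Type (M) requires $A=1$, since $A=z\pm1$ produces a square term and $A=z^2-1$ gives $d\geq3$. It yields, for every constant $c$,
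\[
t_n=(x_n+c)(x_{n+1}+c),\qquad\frac{(t_n-t_{n+1})(t_{n+1}-t_{n+2})}{t_{n+1}}=c_n.
\]
This list is complete. It is infinite, which is consistent with Corollary \ref{count} because the gradient of $E$ vanishes at every constant sequence.
\end{example}

The classification does not extend unchanged to variable coefficients, as the last example shows. For such equations Theorem \ref{crit} remains available.

\begin{example}
Let $E_n=x_n^2+x_{n+2}^2$ for even $n$ and $E_n=x_nx_{n+2}$ for odd $n$, with all $x_n>0$. Put $\xi_n=x_n^2$ for even $n$ and $\xi_n=\log x_n$ for odd $n$. Then $h_n=\xi_n+(-1)^n\xi_{n+1}$ satisfies
\[
h_n-(-1)^nh_{n+1}=\xi_n+\xi_{n+2},
\]
which is $E_n$ or $\log E_n$. So $\{h_n\}$ is a form symmetry, although $h_0=x_0^2+\log x_1$ is of none of the three types.
\end{example}

\end{document}
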